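\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dG}{\mathsf d}

\begin{document}
\title{Selection, Sharp Rates and Non-Convergence\\ in the Limits of the Wasserstein--Fisher--Rao Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wasserstein--Fisher--Rao distance depends on a length scale $\delta$. Chizat, Schmitzer, Peyr\'e and Vialard proved that, along subsequences, its geodesics tend to generalized Wasserstein geodesics as $\delta\to\infty$ and to Fisher--Rao geodesics as $\delta\to0$. This paper determines which limits are selected, how fast they are reached, and whether subsequences are needed.
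For arbitrary measures, we expand the squared distance to order $\delta^{-2}$ and show that every limit plan minimizes the fourth moment of the displacement among quadratic optimal plans.
We then prove convergence at the optimal rate $\delta^{-2}$ when the initial measure has a bounded density and satisfies an $L^1$ Poincar\'e inequality, with no assumption on the target. Without the Poincar\'e inequality the rate is $\delta^{-1}$, and this exponent is optimal in every dimension $d\ge2$.
We also find the optimal exponents in the Fisher--Rao limit.
Finally, in every dimension $d\geq2$, we construct two measures whose geodesic is unique for all large $\delta$ and has no limit as $\delta\to\infty$.
\end{abstract}

\section{Introduction}

The Wasserstein--Fisher--Rao distance, also called the Hellinger--Kantorovich distance, compares non-negative measures by letting mass both move and grow. It was introduced independently in \cite{CSPV,KMV,LMS18}. This section describes our results informally. Precise statements are given in Sections~\ref{sec:limits} and~\ref{sec:explicit}.

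\subsection{The Distance and its Two Limit Models}

Let $\rho_0,\rho_1$ be non-negative measures on a compact convex set $\Omega\subset\R^d$. In the normalization of \cite{CSPV}, the number $\WF_\delta^2(\rho_0,\rho_1)$ is the minimum of
\begin{equation}\label{eq:dyn}
\frac12\int_0^1\!\!\int_\Omega\frac{|\omega|^2+\delta^2\zeta^2}{\rho}
\qquad\text{subject to}\qquad \partial_t\rho+\nabla\cdot\omega=\zeta,
\end{equation}
with endpoints $\rho_0,\rho_1$ and no flux through $\partial\Omega$. The first component of a minimizer $\xi=(\rho,\omega,\zeta)$ is called a geodesic.

The theorem on limit models in \cite[Section 3.3]{CSPV} explains in what sense $\WF_\delta$ interpolates between two classical metrics. As $\delta\to0$, minimizers converge weakly* to the Fisher--Rao minimizer. As $\delta\to\infty$, a subsequence converges weakly* to a quadratic Wasserstein geodesic, rescaled in mass and in time. The proof is by compactness. It gives no rate, and it does not say which Wasserstein geodesic appears when there are several.

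\subsection{Presentation of the Results and Contributions}

The best statement one could hope for is that the whole family of geodesics converges as $\delta\to\infty$, at the rate $\delta^{-2}$ of a regular perturbation. We prove that this is true on the line and false in all higher dimensions, and we find what replaces it. The error is measured in the flat norm, uniformly in time. In the following table the target $\rho_1$ is arbitrary.

\begin{center}
\begin{tabular}{l|l|l}
Assumption & Behavior as $\delta\to\infty$ & Optimality\\ \hline
$d=1$ & error $O(\delta^{-2})$ & for all non-proportional pairs\\
$\rho_0\in L^\infty$, $L^1$ Poincar\'e inequality & error $O(\delta^{-2})$ & for all non-proportional pairs\\
$\rho_0\in L^\infty$ & error $O(\delta^{-1})$ & optimal exponent if $d\geq2$\\
none, $d\ge2$ & the limit may not exist & even with unique geodesics
\end{tabular}
\end{center}

These are Theorems~\ref{th:rates}, \ref{th:nonconv} and~\ref{th:sharp}. With no assumption on the measures, Theorem~\ref{th:select} gives the term of order $\delta^{-2}$ in $\WF_\delta^2$, a selection rule for the limit plans, and the convergence of the whole family of dual potentials. Theorem~\ref{th:FR} treats $\delta\to0$. There the error is $O(\delta^\sigma)$ when $\sqrt{\rho_0}$ and $\sqrt{\rho_1}$ have $\sigma\in(0,1]$ derivatives in $L^2$, and this exponent is optimal for every $\sigma$.

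Section~\ref{sec:static} reduces the problem to a perturbed transport problem. Section~\ref{sec:limits} contains the convergence results, and Section~\ref{sec:explicit} the two counterexamples for large $\delta$.

\subsection{Previous Works and Connections}

\paragraph{The limit models.}
Convergence of the distances on general metric spaces is proved by Liero, Mielke and Savar\'e \cite[Section 7.7]{LMS18}, and a $\Gamma$-convergence result for the static problem is in \cite{CPSV}. Sarrazin and Schmitzer \cite{SS} prove that the logarithmic maps converge as $\delta\to\infty$. These results are qualitative. Uniqueness of geodesics from an absolutely continuous measure is known \cite{LMS18,LMS23}. For Gaussian measures and a quadratic cost with entropic marginal penalties, a first-order correction at large penalty appears in \cite{YZ}.

\paragraph{Selection and its failure.}
Our selection rule is a primal-dual instance of the viscosity selection principle for perturbed minimization problems \cite{Att}. The counterexample to convergence makes two competing states win at alternating scales, an idea used for zero-temperature Gibbs states by Chazottes and Hochman \cite{CH}. Near ties between two matchings also underlie Letrouit's unstable transport maps \cite{Let}. The example that limits the rate is inspired by Whitney's function that is non-constant on an arc of critical points \cite{Whi}, and it uses the snowflake curves of \cite{Ass}.

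\subsection{Relation with \cite{Mer,For}}

The closest quantitative results come from the stability theory of optimal transport. For a bounded source density, M\'erigot \cite{Mer} and Ford \cite{For}, building on \cite{LN,CDM}, bound the distance to the optimal plan by the duality gap and by the error on the marginals. Their exponents are sharp for general perturbations. Lemma~\ref{lem:coerc} is a version of their estimate, and the rate $\delta^{-1}$ is a direct application of it.

The rate $\delta^{-2}$ goes beyond what those estimates give. It uses the fact that here the marginals are perturbed in proportion to the potentials, so that the duality gap is in turn controlled by the error on the maps. Since our perturbation is so special, the general counterexamples do not show that $\delta^{-1}$ is optimal, and Theorem~\ref{th:sharp} requires a new construction.

\subsection{Notations and Preliminaries}

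The set $\Omega$ is compact and convex, with non-empty interior and diameter $D$. The masses $m_i=\rho_i(\Omega)$ are assumed positive, since otherwise the geodesic does not depend on $\delta$. We set
\[
\mu=\rho_0/m_0,\qquad \nu=\rho_1/m_1,\qquad \tau=\frac1{4\delta^2},\qquad c(x,y)=|x-y|^2 .
\]
We also use the following notations.
\begin{itemize}
\item $(\phi\oplus\psi)(x,y)=\phi(x)+\psi(y)$.
\item $W_2=W_2(\mu,\nu)$, and $\Gamma_0$ is the set of optimal plans between $\mu$ and $\nu$ for the cost $c$.
\item $\mathcal K$ is the set of Kantorovich pairs, that is, of $(\phi,\psi)\in C(\Omega)^2$ with $\phi\oplus\psi\le c$ and $\int\phi\dd\mu+\int\psi\dd\nu=W_2^2$.
\item $\|\lambda\|_\flat=\sup\{\int f\dd\lambda: |f|\le1,\ \mathrm{Lip}(f)\le1\}$ is the flat norm, summed over the components of a vector measure.
\item $\dG(\xi,\xi')=\sup_{t\in[0,1]}\|\xi_t-\xi'_t\|_\flat$. Convergence for $\dG$ implies the weak* convergence considered in \cite{CSPV}.
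\end{itemize}
Unless stated otherwise, $C$ denotes a positive constant that depends only on $\Omega,m_0,m_1$ and on the constants in the hypotheses.

\section{Static Description of Geodesics}\label{sec:static}

This section recalls that geodesics are superpositions of travelling Diracs. It then describes them, for large $\delta$, through a pair of potentials.

\subsection{Superposition of Travelling Diracs}

Given $r_0,r_1\ge0$ and $x,y\in\Omega$ with $\theta:=|x-y|/(2\delta)\le\pi/2$, let
\[
z_t=(1-t)r_0+tr_1e^{i\theta},\qquad h_t=|z_t|^2,\qquad X_t=x+2\delta\arg(z_t)\frac{y-x}{|y-x|},
\]
with $X_t=x$ if $x=y$. Then $h_t\delta_{X_t}$ is the travelling Dirac of \cite{CSPV} from $r_0^2\delta_x$ to $r_1^2\delta_y$. Its action is $2\delta^2|z_1-z_0|^2$, and
\begin{equation}\label{eq:dirac}
h_t=(1-t)^2r_0^2+t^2r_1^2+2t(1-t)r_0r_1\cos\theta,\qquad
h_t\dot X_t=2\delta\, r_0r_1\sin\theta\,\frac{y-x}{|y-x|}.
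\end{equation}
A \emph{lift} of $(\rho_0,\rho_1)$ is a finite non-negative measure $\Lambda$ on such quadruples $(x,y,r_0,r_1)$ with $x_\#(r_0^2\Lambda)=\rho_0$ and $y_\#(r_1^2\Lambda)=\rho_1$. We define
\[
\xi_t[\Lambda]=\int(h_t,\,h_t\dot X_t,\,\dot h_t)\,\delta_{X_t}\dd\Lambda,\qquad
A_\delta=\sup_\Lambda\int r_0r_1\cos\theta\dd\Lambda .
\]
We rely on the following theorem of \cite[Sections 6--8, in particular Theorems 6.3, 7.20, 8.6 and 8.18]{LMS18}. In the notation of that paper, $\WF_\delta^2=2\delta^2\mathsf{HK}^2$ for the ground metric $|x-y|/(2\delta)$.

\begin{theorem}[Static formulations \cite{LMS18}]\label{th:LMS}
The supremum $A_\delta$ is attained, and
\[
\WF_\delta^2(\rho_0,\rho_1)=2\delta^2(m_0+m_1-2A_\delta).
\]
The geodesics are exactly the first components of the triplets $\xi[\Lambda]$ with $\Lambda$ optimal. If $2\delta\ge D$, then $2A_\delta$ is the infimum of $\int a\dd\rho_0+\int b\dd\rho_1$ over positive continuous functions with $a(x)b(y)\ge\cos^2\theta$ on $\Omega^2$.
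\end{theorem}

\begin{remark}\label{rem:basic}
The restriction $\theta\le\pi/2$ is harmless: larger angles are never optimal when $r_0r_1>0$, and the position attached to a zero radius is irrelevant.

For an optimal $\Lambda$, the triplet $\xi[\Lambda]$ minimizes \eqref{eq:dyn} by subadditivity of the action. For fixed $\rho$, the action is strictly convex in $(\omega,\zeta)$. Hence these triplets are all the minimizers.

The theorem also shows that $\Omega$ may be replaced by any compact convex set containing the supports, and that a similarity of ratio $s$ maps geodesics for $\delta$ to geodesics for $s\delta$.
\end{remark}

\subsection{Optimality Conditions at Large Scale}

In this subsection $2\delta\ge D$, that is, $\tau D^2\le1$. Let
\[
\ell_\tau(q)=-\frac1\tau\log\cos^2\sqrt{\tau q},\qquad c_\tau(x,y)=\ell_\tau(|x-y|^2).
\]
We have $c\le c_\tau\le2D^2$ and $|\nabla_xc_\tau|\le4D$. Moreover,
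\begin{equation}\label{eq:taylor}
\ell_\tau(q)=q+\frac{\tau}{6}q^2+O(\tau^2)\qquad\text{in }C^2([0,D^2]).
\end{equation}
Let $F(\tau)$ be the supremum, over continuous pairs with $\phi\oplus\psi\le c_\tau$, of the concave functional
\[
J_\tau(\phi,\psi)=\frac1\tau\int(1-e^{-\tau\phi})\dd\mu+\frac1\tau\int(1-e^{-\tau\psi})\dd\nu .
\]
Multiplying each radius $r_i$ by $\sqrt{m_i}$ turns lifts of $(\mu,\nu)$ into lifts of $(\rho_0,\rho_1)$. Theorem~\ref{th:LMS} therefore gives
\begin{equation}\label{eq:WFF}
A_\delta=\sqrt{m_0m_1}\Big(1-\frac\tau2F(\tau)\Big),\qquad
\WF_\delta^2=2\delta^2(\sqrt{m_1}-\sqrt{m_0})^2+\frac{\sqrt{m_0m_1}}2F(\tau).
\end{equation}
The next lemma is the optimality condition of \cite{LMS18}, with the uniform bounds that we need.

\begin{lemma}[Potentials]\label{lem:pot}
The supremum $F(\tau)$ is attained by a pair $(\phi_\tau,\psi_\tau)$ of $4D$-Lipschitz functions bounded by $3D^2$. All maximizers agree on $\supp\mu$ and $\supp\nu$ respectively.

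Let $\Gamma_\tau$ be the set of non-negative measures on $\Omega^2$ that have marginals $e^{-\tau\phi_\tau}\mu$ and $e^{-\tau\psi_\tau}\nu$ and are concentrated on $\{\phi_\tau\oplus\psi_\tau=c_\tau\}$. The minimizers of \eqref{eq:dyn} are exactly the superpositions $\xi^\delta[\gamma_\tau]$, over a measure $\gamma_\tau\in\Gamma_\tau$, of the travelling Diracs with
\[
r_0=\sqrt{m_0}\,e^{\tau\phi_\tau(x)/2},\qquad r_1=\sqrt{m_1}\,e^{\tau\psi_\tau(y)/2}.
\]
\end{lemma}

\begin{proof}
We may assume $m_0=m_1=1$. The product lift and the Cauchy--Schwarz inequality give $\cos(\sqrt\tau D)\le A_\delta\le1$, so that $0\le-\tau^{-1}\log A_\delta\le D^2$.

In a maximizing sequence, replace the functions by $c_\tau$-transforms. They are then $4D$-Lipschitz, with oscillation at most $2D^2$. Add opposite constants so that $\int e^{-\tau\phi}\dd\mu=\int e^{-\tau\psi}\dd\nu$. Neither operation decreases $J_\tau$, and the common value of the two integrals tends to $A_\delta$. The Arzel\`a--Ascoli theorem yields a maximizer with the stated bounds. Uniqueness on the supports follows from strict concavity.

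Since $\cos\theta=e^{-\tau c_\tau/2}$, we have
\begin{equation}\label{eq:cert}
\begin{split}
r_0^2e^{-\tau\phi_\tau}+r_1^2e^{-\tau\psi_\tau}-2r_0r_1\cos\theta
={}&\big(r_0e^{-\tau\phi_\tau/2}-r_1e^{-\tau\psi_\tau/2}\big)^2\\
&+2r_0r_1\big(e^{-\tau(\phi_\tau\oplus\psi_\tau)/2}-e^{-\tau c_\tau/2}\big)\ \ge0 .
\end{split}
\end{equation}
The integral of the left side against a lift $\Lambda$ is $2A_\delta-2\int r_0r_1\cos\theta\dd\Lambda$. Thus $\Lambda$ is optimal if and only if both terms on the right vanish $\Lambda$-a.e. In that case $\gamma_\tau=(x,y)_\#(r_0^2e^{-\tau\phi_\tau}\Lambda)$ belongs to $\Gamma_\tau$, and $\xi[\Lambda]=\xi^\delta[\gamma_\tau]$ because \eqref{eq:dirac} is $2$-homogeneous in $(r_0,r_1)$. Conversely, any $\gamma_\tau\in\Gamma_\tau$, equipped with the stated radii, is a lift for which both terms vanish.
\end{proof}

We now describe the limit objects. Let $M_t=(1-t)\sqrt{m_0}+t\sqrt{m_1}$ and $\lambda_t=t\sqrt{m_1}/M_t$. For $\gamma\in\Gamma_0$, set
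\[
\xi^\infty_t[\gamma]=\int\big(M_t^2,\ \sqrt{m_0m_1}\,(y-x),\ 2M_t\dot M_t\big)\,\delta_{x+\lambda_t(y-x)}\dd\gamma(x,y).
\]
These are the minimizers of the generalized Benamou--Brenier problem of \cite{CSPV}.

\begin{lemma}[From plans to geodesics]\label{lem:plans}
For $\gamma_\tau\in\Gamma_\tau$ and $\gamma\in\Gamma_0$,
\[
\dG\big(\xi^\delta[\gamma_\tau],\xi^\infty[\gamma]\big)\le C\big(\tau+\|\gamma_\tau-\gamma\|_\flat\big).
\]
\end{lemma}

\begin{proof}
We have $r_i=\sqrt{m_i}+O(\tau)$, $\cos\theta=1+O(\tau)$ and $2\delta\sin\theta=|x-y|+O(\tau)$. By \eqref{eq:dirac},
\[
(h_t,h_t\dot X_t,\dot h_t)=\big(M_t^2,\sqrt{m_0m_1}(y-x),2M_t\dot M_t\big)+O(\tau)
\]
uniformly, and $h_t$ is bounded below. As $\dot\lambda_t=\sqrt{m_0m_1}/M_t^2$, integrating $\dot X_t$ gives
\begin{equation}\label{eq:X}
X_t=x+\lambda_t(y-x)+O(\tau).
\end{equation}
Up to an error $O(\tau)$, testing either triplet against a bounded Lipschitz function thus amounts to integrating the same bounded Lipschitz function of $(x,y)$ against $\gamma_\tau$ or $\gamma$.
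\end{proof}

\section{Interpolation Properties}\label{sec:limits}

We first let $\delta\to\infty$ for arbitrary measures. We then prove rates in that limit, and finally turn to $\delta\to0$.

\subsection{Selection of the Limit}

Two secondary problems govern the limit:
\[
Q=\min_{\gamma\in\Gamma_0}\int|x-y|^4\dd\gamma,\qquad
V=\inf_{(\phi,\psi)\in\mathcal K}N(\phi,\psi),\quad\text{where}\quad N(\phi,\psi)=\int\phi^2\dd\mu+\int\psi^2\dd\nu .
\]

\begin{theorem}[Expansion and selection]\label{th:select}
Let $\rho_0,\rho_1$ be arbitrary, and let $\delta\to\infty$.

A. The distance satisfies
\begin{equation}\label{eq:exp}
\WF_\delta^2=2\delta^2(\sqrt{m_1}-\sqrt{m_0})^2+\frac{\sqrt{m_0m_1}}2W_2^2+\frac{\sqrt{m_0m_1}}{48\,\delta^2}(Q-3V)+o(\delta^{-2}).
\end{equation}

B. Every sequence of minimizers has a subsequence converging for $\dG$ to some $\xi^\infty[\gamma]$, where $\gamma\in\Gamma_0$ attains $Q$. If only one plan attains $Q$, the whole family converges.

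C. The infimum $V$ is attained by a pair that is unique on the supports of $\mu$ and $\nu$. The whole family $(\phi_\tau,\psi_\tau)$ converges to this pair uniformly on these supports.
\end{theorem}

\begin{proof}
Let $\gamma\in\Gamma_0$. Expand the exponentials in $F(\tau)=J_\tau(\phi_\tau,\psi_\tau)$ and use $\int\phi_\tau\dd\mu+\int\psi_\tau\dd\nu\le\int c_\tau\dd\gamma$. With \eqref{eq:taylor}, this gives
\begin{equation}\label{eq:up}
F(\tau)\le W_2^2+\frac\tau6\int|x-y|^4\dd\gamma-\frac\tau2N(\phi_\tau,\psi_\tau)+C\tau^2 .
\end{equation}
Now let $(\phi,\psi)\in\mathcal K$ and $\gamma_\tau\in\Gamma_\tau$. The marginals of $\gamma_\tau$ form the derivative of $J_\tau$ at $(\phi_\tau,\psi_\tau)$. By concavity,
\[
J_\tau(\phi,\psi)\le F(\tau)+\int(\phi\oplus\psi-\phi_\tau\oplus\psi_\tau)\dd\gamma_\tau\le F(\tau)-\int(c_\tau-c)\dd\gamma_\tau .
\]
Hence, with a constant depending also on the sup norms of $\phi$ and $\psi$,
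\begin{equation}\label{eq:low}
F(\tau)\ge W_2^2+\frac\tau6\int|x-y|^4\dd\gamma_\tau-\frac\tau2N(\phi,\psi)-C\tau^2 .
\end{equation}

From any sequence $\tau\to0$, extract a subsequence along which $\gamma_\tau\to\bar\gamma$ in flat norm and $(\phi_\tau,\psi_\tau)\to(\bar\phi,\bar\psi)$ uniformly. Then $\bar\gamma$ is a coupling of $\mu$ and $\nu$, and $\bar\phi\oplus\bar\psi\le c$ with equality $\bar\gamma$-a.e. So $\bar\gamma\in\Gamma_0$ and $(\bar\phi,\bar\psi)\in\mathcal K$. By \eqref{eq:up} and \eqref{eq:low}, every limit point $L$ of $(F(\tau)-W_2^2)/\tau$ along this subsequence satisfies
\[
\frac16\int|x-y|^4\dd\bar\gamma-\frac12N(\phi,\psi)\le L\le\frac16\int|x-y|^4\dd\gamma-\frac12N(\bar\phi,\bar\psi)
\]
for all $\gamma\in\Gamma_0$ and $(\phi,\psi)\in\mathcal K$.

The choice $(\phi,\psi)=(\bar\phi,\bar\psi)$ shows that $\bar\gamma$ attains $Q$. The choice $\gamma=\bar\gamma$ shows that $(\bar\phi,\bar\psi)$ attains $V$. Both choices together give $L=(Q-3V)/6$. Now A follows from \eqref{eq:WFF}, B from Lemma~\ref{lem:plans}, and C from the strict convexity of $N$ on the convex set $\mathcal K$.
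\end{proof}

\begin{remark}
Let $\mu$ and $\nu$ be uniform on the orthogonal segments $[0,1]e_1$ and $[0,1]e_2$. Every coupling is optimal for $W_2$, but only the map $se_1\mapsto(1-s)e_2$ attains $Q$. The whole family of geodesics therefore converges to the one given by this map.
\end{remark}

\subsection{Rates in the Wasserstein Limit}

When $\mu$ has a density, $\Gamma_0$ consists of the single plan $(\mathrm{id},T)_\#\mu$, where $T$ is the Brenier map. The following estimate is of the kind proved in \cite{Mer,For}. We include a short proof.

\begin{lemma}[Coercivity]\label{lem:coerc}
Assume that $\mu$ has a bounded density. Let $(\phi,\psi)\in\mathcal K$ be $c$-conjugate on $\Omega$, and set $G=c-\phi\oplus\psi$. Every non-negative measure $\gamma'$ on $\Omega^2$ whose first marginal is at most $e^3\mu$ satisfies
\[
\int|y-T(x)|\dd\gamma'\le C\Big(\int G\dd\gamma'\Big)^{1/2}.
\]
\end{lemma}

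\begin{proof}
Let $\Phi(x)=\max_{y\in\Omega}\{x\cdot y-\frac12(|y|^2-\psi(y))\}$. This function is convex on $\R^d$, and its subgradients lie in $\Omega$. It equals $\frac12(|x|^2-\phi)$ on $\Omega$, and $T=\nabla\Phi$. For a unit vector $v$, for $h>0$, for a.e.\ $x\in\Omega$ and for all $y\in\Omega$,
\[
\Phi(x+hv)\ge\Phi(x)+hv\cdot y-\tfrac12G(x,y),\qquad \Phi(x-hv)\ge\Phi(x)-hv\cdot T(x).
\]
Adding these inequalities, and doing the same for $-v$, we obtain
\[
|v\cdot(y-T(x))|\le\frac{G(x,y)}{2h}+\frac{\Phi(x+hv)+\Phi(x-hv)-2\Phi(x)}h .
\]
Along a line parallel to $v$, the slope of $\Phi$ increases by at most $D$. The non-negative second difference thus has integral at most $Dh^2$ on each such line. Integrating over the lines that meet $\Omega$, and summing over the coordinate directions $v$, gives
\[
\int|y-T(x)|\dd\gamma'\le C\Big(\frac1h\int G\dd\gamma'+h\Big).
\]
It remains to optimize in $h$.
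\end{proof}

We say that $\mu$ satisfies the $L^1$ Poincar\'e inequality if
\begin{equation}\label{eq:P}\tag{P}
\inf_{a\in\R}\|u-a\|_{L^1(\mu)}\le C_P\|\nabla u\|_{L^1(\mu)}\qquad\text{for every Lipschitz function }u .
\end{equation}
This holds, for instance, if the density of $\mu$ lies between two positive constants on a connected Lipschitz domain and vanishes elsewhere.

\begin{theorem}[Rates of convergence]\label{th:rates}
Let $\rho_1$ be arbitrary and $2\delta\ge D$. In each of the following cases the minimizers $\xi^\delta$ and $\xi^\infty$ are unique. We write $e(\delta)=\dG(\xi^\delta,\xi^\infty)$.

A. If $\mu$ has a bounded density, then $\gamma_\tau$ is concentrated on the graph of a map $T_\delta$, and
\[
e(\delta)+\|T_\delta-T\|_{L^1(\mu)}\le C\delta^{-1}.
\]

B. If in addition $\mu$ satisfies \eqref{eq:P}, then
\[
e(\delta)+\|T_\delta-T\|_{L^1(\mu)}\le C\delta^{-2},
\]
and the remainder in \eqref{eq:exp} is at most $C\delta^{-4}$ in absolute value.

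C. If $d=1$, then $e(\delta)\le C\delta^{-2}$ for arbitrary $\mu$.

The constants do not depend on $\nu$. In all three cases,
\[
\liminf_{\delta\to\infty}\delta^2e(\delta)\ge\tfrac1{16}\sqrt{m_0m_1}\,W_2^2 .
\]
\end{theorem}

\begin{proof}
The first three steps concern A and B.

\paragraph{i. The maps.}
For $\gamma_\tau$-a.e.\ $(x,y)$, the function $\phi_\tau$ is differentiable at the interior point $x$, and
\[
\nabla\phi_\tau(x)=\nabla_xc_\tau(x,y)=4\delta\tan\theta\,\frac{x-y}{|x-y|}.
\]
This equation determines $y=T_\delta(x)$, so $\Gamma_\tau$ is a singleton. Let $\gamma=(\mathrm{id},T)_\#\mu$ and $E=\|T_\delta-T\|_{L^1(\mu)}$. Since $e^{-\tau\phi_\tau}=1+O(\tau)$, Lemma~\ref{lem:plans} gives
\begin{equation}\label{eq:eE}
\|\gamma_\tau-\gamma\|_\flat+e(\delta)\le C(E+\tau).
\end{equation}
Choose a $c$-conjugate pair $(\phi,\psi)\in\mathcal K$, normalized so that $u=\phi_\tau-\phi$ has median zero under $\mu$, and put $v=\psi_\tau-\psi$. Both $u$ and $v$ are bounded by $C$. As $\nabla\phi=2(x-T)$, formula \eqref{eq:taylor} yields
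\begin{equation}\label{eq:gradu}
\|\nabla u\|_{L^1(\mu)}\le 2E+C\tau .
\end{equation}

\paragraph{ii. Estimate of the duality gap.}
The functions $G=c-\phi\oplus\psi$ and $G_\tau=c_\tau-\phi_\tau\oplus\psi_\tau$ are non-negative. They vanish $\gamma$-a.e.\ and $\gamma_\tau$-a.e.\ respectively. Therefore
\begin{align*}
\int G\dd\gamma_\tau&\le\int(G-G_\tau)\dd(\gamma_\tau-\gamma)\\
&=\int(c-c_\tau)\dd(\gamma_\tau-\gamma)+\int u\,(e^{-\tau\phi_\tau}-1)\dd\mu+\int v\,(e^{-\tau\psi_\tau}-1)\dd\nu\\
&\le C\tau\big(\|\gamma_\tau-\gamma\|_\flat+\|u\|_{L^1(\mu)}+\|v\|_{L^1(\nu)}\big).
\end{align*}
No assumption on $\nu$ is needed to control $v$. Indeed, $\mu$-a.e.,
\[
u(x)+v(T(x))=(c_\tau-c)(x,T(x))-G_\tau(x,T(x)),
\]
and $G_\tau(x,\cdot)$ is $8D$-Lipschitz and vanishes at $T_\delta(x)$. Hence
\begin{equation}\label{eq:v}
\|v\|_{L^1(\nu)}\le\|u\|_{L^1(\mu)}+C(E+\tau).
\end{equation}
The density $e^{-\tau\phi_\tau}$ lies in $[e^{-3},e^3]$. Lemma~\ref{lem:coerc}, together with \eqref{eq:eE} and \eqref{eq:v}, now gives
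\begin{equation}\label{eq:key}
E^2\le C\tau\big(\tau+E+\|u\|_{L^1(\mu)}\big).
\end{equation}

\paragraph{iii. Proof of A and B.}
The bracket in \eqref{eq:key} is bounded, so $E\le C\sqrt\tau$. This proves A.

Under \eqref{eq:P}, estimate \eqref{eq:gradu} gives $\|u\|_{L^1(\mu)}\le C(E+\tau)$. Then \eqref{eq:key} becomes $E^2\le C\tau(\tau+E)$, whence $E\le C\tau$. It follows that $\|u\|_{L^1(\mu)}$, $\|v\|_{L^1(\nu)}$ and $\|\gamma_\tau-\gamma\|_\flat$ are all at most $C\tau$. In particular,
\[
N(\phi_\tau,\psi_\tau)\ge V-C\tau,\qquad \int|x-y|^4\dd\gamma_\tau\ge Q-C\tau .
\]
Insert the first bound in \eqref{eq:up}. Insert the second in \eqref{eq:low}, written for the pair of Theorem~\ref{th:select}.C, which can be taken bounded by $3D^2$. We obtain $|F(\tau)-W_2^2-\tau(Q-3V)/6|\le C\tau^2$, which completes B.

\paragraph{iv. The line.}
For $d=1$, both $c$ and $c_\tau$ are strictly convex functions of $x-y$. So $\gamma$ and $\gamma_\tau$ are the monotone couplings of their marginals. The mass of $\gamma_\tau$ is $1+O(\tau)$, and its normalized marginals are within $C\tau$ of $\mu$ and $\nu$ in total variation, hence in $W_1$. On the line, $W_1$ is the $L^1$ distance between quantile functions. Thus $\|\gamma_\tau-\gamma\|_\flat\le C\tau$, and C follows from Lemma~\ref{lem:plans}.

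\paragraph{v. The lower bound.}
By \eqref{eq:dirac}, the total mass of $\rho^\delta_{1/2}$ is $\frac14(m_0+m_1)+\frac12A_\delta$. By \eqref{eq:WFF}, it differs from $M_{1/2}^2$ by $\frac14\sqrt{m_0m_1}\,\tau F(\tau)$. Finally, $F(\tau)\to W_2^2$.
\end{proof}

\subsection{Rates in the Fisher--Rao Limit}

Let $\alpha_0=\sqrt{\rho_0\rho_1}$ and $A_0=\alpha_0(\Omega)$. By \cite{CSPV}, the unique Fisher--Rao minimizer is $\xi^{FR}=(\rho^{FR},0,\partial_t\rho^{FR})$, where
\[
\rho^{FR}_t=(1-t)^2\rho_0+t^2\rho_1+2t(1-t)\alpha_0 .
\]
The diagonal lift shows that $A_\delta\ge A_0$. The error on the squared distance is $d_{FR}^2-\delta^{-2}\WF_\delta^2=4(A_\delta-A_0)$.

\begin{theorem}[Small scales]\label{th:FR}
Let $\rho_i=g_i^2\dd x$, where $g_i\ge0$ is extended by zero outside $\Omega$, and set
\[
\varpi(\delta)=\max_{i=0,1}\ \sup_{|h|\le2\pi\delta}\|g_i(\cdot+h)-g_i\|_{L^2(\R^d)} .
\]

A. For $\delta\le1$, every minimizer $\xi^\delta$ satisfies
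\[
\tfrac12(A_\delta-A_0)\le\dG(\xi^\delta,\xi^{FR})\le C\big(\delta+\varpi(\delta)\big).
\]
In particular, both errors are $O(\delta^\sigma)$ if $\varpi(\delta)=O(\delta^\sigma)$ with $\sigma\in(0,1]$.

B. For every $\sigma\in(0,1]$ there are $g_0,g_1\in C^{0,\sigma}(\R^d)$, supported in $\Omega$, such that $A_\delta-A_0\ge \delta^\sigma/(C\log^2\delta)$ for all small $\delta$. The exponent $\sigma$ is therefore optimal.
\end{theorem}

\begin{proof}
Write $\xi^\delta=\xi[\Lambda]$ and let $\alpha_\delta=x_\#(r_0r_1\cos\theta\,\Lambda)$. This measure has mass $A_\delta$.

\paragraph{i. Reduction to $\alpha_\delta$.}
The point $X_t$ lies on the segment $[x,y]$, whose length is at most $\pi\delta$. By \eqref{eq:dirac}, the measures $\rho^\delta_t$ and $\zeta^\delta_t$ are within $C\delta$, in flat norm, of $(1-t)^2\rho_0+t^2\rho_1+2t(1-t)\alpha_\delta$ and of its time derivative. Also $|\omega_t^\delta|(\Omega)\le2\delta\sqrt{m_0m_1}$. Hence
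\[
\dG(\xi^\delta,\xi^{FR})\le C\big(\delta+\|\alpha_\delta-\alpha_0\|_\flat\big).
\]
The lower bound in A follows by comparing total masses at $t=1/2$.

\paragraph{ii. A one-sided estimate.}
Let $\bar g_i(z)$ be the mean of $g_i$ on $B(z,\pi\delta)$, and let $g_i^*(z)=\sup_{|z'-z|\le\pi\delta}\bar g_i(z')$. Both differ from $g_i(z)$ by at most $2^d$ times the mean of $|g_i(z+h)-g_i(z)|$ over $|h|\le2\pi\delta$. So both are within $2^d\varpi(\delta)$ of $g_i$ in $L^2$.

Put $a_0=r_0/g_0(x)$ and $a_1=r_1/g_1(y)$, with the value zero where the denominator vanishes. Then $x_\#(a_0^2\Lambda)$ and $y_\#(a_1^2\Lambda)$ are bounded by Lebesgue measure. Let $f:\R^d\to[0,2]$ be $1$-Lipschitz. By the Cauchy--Schwarz inequality,
\[
\int f\dd\alpha_\delta\le\int f(x)g_0(x)g_1(y)\,a_0a_1\dd\Lambda\le\int f(x)\bar g_0(x)\bar g_1(y)\,a_0a_1\dd\Lambda+C\varpi(\delta).
\]
Let $P=(f+\pi\delta)g_0^*g_1^*$. Since $|x-y|\le\pi\delta$, we have $f(x)\bar g_0(x)\bar g_1(y)\le\min\{P(x),P(y)\}$. The last integral is therefore at most
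\[
\frac12\int\big(P(x)a_0^2+P(y)a_1^2\big)\dd\Lambda\le\int_{\R^d} P\le\int fg_0g_1+C\big(\delta+\varpi(\delta)\big).
\]
Thus $\int f\dd(\alpha_\delta-\alpha_0)\le C(\delta+\varpi(\delta))$. Apply this to $f=1+\tilde f$, where $\tilde f$ is a test function for the flat norm, and use $A_\delta\ge A_0$. This gives $\|\alpha_\delta-\alpha_0\|_\flat\le C(\delta+\varpi(\delta))$ and proves A.

\paragraph{iii. Optimality.}
After a similarity, we may assume that $[0,1]^d$ lies in the interior of $\Omega$. Let $g_0\geq0$ be smooth, supported in $\Omega$ and equal to $1$ on this cube. Let
\[
g_1=g_0\dist(x_1,Z)^\sigma,\qquad Z=\{0\}\cup\{1/\log k:k\ge3\}.
\]
On a segment $I\times\{x'\}$ of the cube, where $I$ is an interval between consecutive points of $Z$,
\[
\|g_0\|_{L^2(I)}\|g_1\|_{L^2(I)}=\kappa\int_Ig_0g_1,\qquad \kappa=\frac{1+\sigma}{\sqrt{1+2\sigma}}>1 .
\]
Fix $\eta\in(0,1)$ with $\kappa\cos(\eta/2)>1$. Use the product lift on the segments with $\eta\delta/2\le|I|\le\eta\delta$, and the diagonal lift elsewhere. Compared with the diagonal lift, each such segment gains at least
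\[
\big(\kappa\cos(\eta/2)-1\big)\int_Ig_0g_1\ge\delta^\sigma|I|/C .
\]
The $k$-th interval has length asymptotic to $1/(k\log^2k)$. So the selected intervals have total length asymptotic to $\log2/\log^2\delta$. Integrating in $x'$ proves B.
\end{proof}

\section{Explicit Geodesics}\label{sec:explicit}

The two constructions of this section show that the assumptions of Theorem~\ref{th:rates} cannot simply be dropped. Both rest on the same effect. The marginals of $\gamma_\tau$ are tilted by the potentials, and this forces a flow of mass of order $\tau$ along the supports.

\subsection{Geodesics Without a Limit}

If geodesics are not unique, one can prevent convergence by choosing them badly. In the following example there is no choice to make.

\begin{theorem}[Non-convergence]\label{th:nonconv}
Let $d\ge2$. There are probability measures $\rho_0,\rho_1$ on $\Omega$ such that the geodesic $\rho^\delta$ is unique for all large $\delta$, but has no weak* limit as $\delta\to\infty$. More precisely, along two sequences $\delta\to\infty$ it converges to two Wasserstein geodesics whose midpoints have disjoint supports.
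\end{theorem}

\begin{proof}
By Remark~\ref{rem:basic}, we may work in a large disc centered at the origin of $\mathbb C$. The measures will live on two Cantor families of equilateral triangles. Each source triangle can be matched to a target triangle by turning left or right. A small twist decides between the two, and its sign alternates with the scale.

\paragraph{i. The measures.}
Let $n_k=4^k$, $P_0=1$ and $P_k=n_1\cdots n_k$. Expand $s\in[0,1)$ as $s=\sum_{k\ge1}q_k(s)/P_k$, with digits $q_k(s)\in\{0,\dots,n_k-1\}$, using the terminating expansion when there are two. For a small $\eta\in(0,1)$, to be fixed below, set
\[
R(s)=1+\sum_{k\geq1}q_k(s)P_k^{-2}\in[1,\tfrac43],\qquad \Theta(s)=\eta\sum_{k\geq1}(-1)^kq_k(s)P_k^{-5}.
\]
Note that $|\Theta|\le\eta/3$. For $p\in\{2,5\}$ and $k\geq1$ we have $\sum_{j>k}n_jP_j^{-p}\le P_k^{-p}/12$. Hence, if $s<s'$ first differ at the $k$-th digit,
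\begin{equation}\label{eq:digits}
R(s')-R(s)\ge\tfrac12P_k^{-2},\qquad 0<(-1)^k\big(\Theta(s')-\Theta(s)\big)\le\eta P_k^{-4}\le4\eta\big(R(s')-R(s)\big)^2 .
\end{equation}
For $j\in\mathbb Z/3\mathbb Z$, define
\[
a_j(s)=R(s)\,e^{i(\Theta(s)+2j\pi/3)},\qquad b_j(s)=(4+R(s))\,e^{i(\Theta(s)+(2j+1)\pi/3)} .
\]
Let $\rho_0=\mu$ and $\rho_1=\nu$ be the laws of $a_j(s)$ and $b_j(s)$ when $(j,s)$ is uniformly distributed. Each of these points determines its label $(j,s)$.

\paragraph{ii. A reduced cost.}
Among the three points $b_l(s')$, the nearest to $a_j(s)$ is
\begin{equation}\label{eq:near}
b_j(s')\ \text{ if }\ \Theta(s')<\Theta(s),\qquad\qquad b_{j-1}(s')\ \text{ if }\ \Theta(s')>\Theta(s).
\end{equation}
The corresponding cost is $\hat c(s,s')=H_\tau\big(R(s),R(s'),|\Theta(s)-\Theta(s')|\big)$, where
\[
H_\tau(R,R',w)=\ell_\tau\big(R^2+(4+R')^2-2R(4+R')\cos(\tfrac\pi3-w)\big).
\]
On $[1,\frac43]^2\times[0,1]$ the cosine is at least $\frac12$. By \eqref{eq:taylor}, for small $\tau$ the function $H_\tau$ is bounded in $C^2$ on this set, and
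\[
\partial_RH_\tau\le-2,\qquad \partial_{R'}H_\tau\ge2,\qquad \partial_R\partial_{R'}H_\tau\le-\tfrac12 .
\]
Take $s_1<s_2$ and $s_1'<s_2'$, and put $r=R(s_2)-R(s_1)$ and $r'=R(s_2')-R(s_1')$. We claim that, if $\eta$ is small enough independently of $\tau$, then for all $s,s'$,
\begin{gather}
\hat c(s_2,s')-\hat c(s_1,s')\le-r,\qquad \hat c(s,s_2')-\hat c(s,s_1')\ge r',\label{eq:mono}\\
\hat c(s_2,s_2')-\hat c(s_1,s_2')-\hat c(s_2,s_1')+\hat c(s_1,s_1')<0.\label{eq:monge}
\end{gather}
Inequalities \eqref{eq:mono} follow from \eqref{eq:digits}, since the variation of $\Theta$ contributes at most $C\eta r^2$ and $C\eta r'^2$ respectively.

To prove \eqref{eq:monge}, suppose that $r\le r'$; the other case follows by exchanging the roles of the two variables. Replacing $\Theta(s_2)$ by $\Theta(s_1)$ changes the left side by at most $C\eta r^2\le C\eta rr'$. What remains is
\[
\int_{R(s_1)}^{R(s_2)}\Big[\partial_RH_\tau\big(R,R(s_2'),w_2\big)-\partial_RH_\tau\big(R,R(s_1'),w_1\big)\Big]\dd R,\qquad w_l=|\Theta(s_1)-\Theta(s_l')| .
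\]
Since $|w_2-w_1|\le4\eta r'^2$, the integrand is at most $-r'/2+C\eta r'$. The left side of \eqref{eq:monge} is therefore at most $(C\eta-\frac12)rr'$, which is negative for small $\eta$.

\paragraph{iii. The plan is a shift of order $\tau$.}
The potentials are unique on the supports, so they are invariant there under the rotation by $2\pi/3$. Write $\hat\phi(s)=\phi_\tau(a_j(s))$ and $\hat\psi(s')=\psi_\tau(b_l(s'))$. Then $\hat\phi\oplus\hat\psi\le\hat c$.

Let $\gamma_\tau\in\Gamma_\tau$. For $\gamma_\tau$-a.e.\ pair $(a_j(s),b_l(s'))$, we have $\hat\phi(s)+\hat\psi(s')=\hat c(s,s')$, and $b_l(s')$ is a nearest point to $a_j(s)$. By \eqref{eq:monge}, the set where this equality holds is monotone. Hence $s'=S_\tau(s)$, where the increasing map $S_\tau$ is defined by
\[
\int_0^{S_\tau(s)}e^{-\tau\hat\psi}=\int_0^se^{-\tau\hat\phi}.
\]
Almost every $s$, and almost every $s'$, belongs to a pair where equality holds. Combining this with \eqref{eq:mono}, we find that for a.e.\ $u<u'$,
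\[
\hat\phi(u')\le\hat\phi(u)-\big(R(u')-R(u)\big),\qquad \hat\psi(u')\ge\hat\psi(u)+\big(R(u')-R(u)\big).
\]
The function $f=e^{-\tau\hat\psi}-e^{-\tau\hat\phi}$ thus satisfies $f(u)-f(u')\ge e^{-3}\tau(R(u')-R(u))$. Moreover $|f|\le C\tau$ and $\int_0^1f=0$. Since
\[
\int_{S_\tau(s)}^se^{-\tau\hat\psi}=\int_0^sf=\int_0^s\!\!\int_s^1\big(f(u)-f(u')\big)\dd u'\dd u,
\]
we obtain, for $0<s<1$,
\begin{equation}\label{eq:shift}
\kappa(s)\,\tau\le s-S_\tau(s)\le C\tau,\qquad \kappa(s):=e^{-6}\int_0^s\!\!\int_s^1\big(R(u')-R(u)\big)\dd u'\dd u>0 .
\end{equation}
In particular $S_\tau(s)\ne s$, so $\Theta(S_\tau(s))\ne\Theta(s)$ by \eqref{eq:digits}. Rule \eqref{eq:near} then determines $l$. Thus $\Gamma_\tau$ is a singleton, and the geodesic is unique for all small $\tau$.

\paragraph{iv. Oscillation.}
Take $\tau_k=2^k/P_k=2^{-k}/P_{k-1}$. By the upper bound in \eqref{eq:shift}, the numbers $s$ and $S_{\tau_k}(s)$ have the same first $k-1$ digits for $s$ outside a set of measure $C2^{-k}$. By the lower bound, they cannot have the same first $k$ digits when $2^k\kappa(s)>1$. So, outside a set of vanishing measure, they first differ at the $k$-th digit. By \eqref{eq:digits},
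\[
(-1)^k\big(\Theta(s)-\Theta(S_{\tau_k}(s))\big)>0
\]
for these $s$, and $b_l(S_{\tau_k}(s))-b_l(s)\to0$ uniformly over them. By \eqref{eq:near}, the plans $\gamma_{\tau_k}$ converge to the law $\gamma^+$ of $(a_j(s),b_j(s))$ along even $k$. They converge to the law $\gamma^-$ of $(a_j(s),b_{j-1}(s))$ along odd $k$. By Lemma~\ref{lem:plans}, the minimizers converge to $\xi^\infty[\gamma^+]$ and $\xi^\infty[\gamma^-]$ respectively.

Modulo $2\pi/3$, and up to an error $\eta/3$, the argument of $a_j(s)+b_j(s)$ lies in a fixed compact subinterval of $(0,\pi/3)$. The argument of $a_j(s)+b_{j-1}(s)$ lies in the opposite interval. For small $\eta$, the two midpoints therefore have disjoint supports. Both limits are weakly continuous in time, so they also differ as measures on $[0,1]\times\Omega$.
\end{proof}

\subsection{Slow Convergence Along Snowflakes}

Without \eqref{eq:P}, the flow of mass can be forced through a very long chain of small cells. The chain must be arranged so that shortcuts never pay, and a snowflake curve has this property. For every $\beta\in(1,2)$, the generalized von Koch curves \cite{Ass} provide a map $p$ from $[0,1]$ to the unit disc of $\R^2$ and a constant $K\geq1$ such that
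\begin{equation}\label{eq:koch}
K^{-1}|u-u'|^{1/\beta}\le|p(u)-p(u')|\le K|u-u'|^{1/\beta}\qquad\text{for all }u,u'\in[0,1].
\end{equation}

\begin{lemma}[One chain]\label{lem:chain}
Let $d\ge2$ and $\beta\in(1,2)$, and let $B_*$ be the closed ball of radius $3+\sqrt d$ centered at the origin. There are constants $a,c_*,v,t\in(0,1)$ such that, for every large integer $n$, one can find probability measures $\mu,\nu$ on $B_*$ with the following properties.
\begin{enumerate}
\item $\mu$ is uniform on a set of volume $v\,n^{1-2/\beta}$, and $\nu$ has finite support.
\item For $\tau=a/n$, the measure $\rho^\delta_t$ on the geodesic from $\mu$ to $\nu$ gives mass at least $c_*$ to the points at distance at least $c_*n^{-1/\beta}$ from $\supp\rho^\infty_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $p$ is not constant, there are a unit vector $b\in\R^2$ and a Lipschitz function $\chi$ on $[0,1]$ such that $\int_0^1\chi=0$ and $I:=\int_0^1\chi\,(b\cdot p)\neq0$. Set
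\[
L=(3K^4)^{\beta/(2-\beta)},\qquad t=\frac1{2K^2L},\qquad \eta=\frac t{8K},\qquad \varepsilon=n^{-1/\beta}.
\]
Note that $\tau=o(\varepsilon)$. For $1\le i\le n$, let
\[
p_i=p(i/n),\qquad B_i=B(p_i,\eta\varepsilon)\times[0,1]^{d-2},\qquad y_i=(p_i+b,0).
\]
The cells $B_i$ are disjoint, because $|p_i-p_j|\ge\varepsilon/K$ for $i\ne j$. Let $\mu$ be uniform on their union, and let $\nu$ be uniform on the points $y_i$.

\paragraph{i. Cost of a jump.}
If the planar part of $x\in B_i$ is $p_i+z$, then
\[
c(x,y_j)-c(x,y_i)=2b\cdot(p_j-p_i)+|p_j-p_i|^2-2z\cdot(p_j-p_i).
\]
The last term is at most $\frac14|p_j-p_i|^2$ in absolute value. Replacing $c$ by $c_\tau$ adds an error $O(\tau|p_j-p_i|)$. For large $n$ we obtain
\begin{equation}\label{eq:jump}
\tfrac12|p_j-p_i|^2\le c_\tau(x,y_j)-c_\tau(x,y_i)-2b\cdot(p_j-p_i)\le\tfrac32|p_j-p_i|^2,
\end{equation}
and the same holds for $c$. In particular $T=y_i$ on $B_i$, with the dual potential $\psi(y_j)=2b\cdot p_j$.

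Put $f_{ij}=\gamma_\tau(B_i\times\{y_j\})$ and $w_j=\psi_\tau(y_j)-2b\cdot p_j$. If $f_{ij}>0$, then for some $x\in B_i$ the index $j$ minimizes $k\mapsto c_\tau(x,y_k)-\psi_\tau(y_k)$. So \eqref{eq:jump} implies
\begin{align}
f_{ij}>0&\ \Longrightarrow\ w_j-w_i\ge\tfrac12|p_j-p_i|^2,\label{eq:w1}\\
f_{ii}>0&\ \Longrightarrow\ w_j-w_i\le\tfrac32|p_j-p_i|^2\quad\text{for all }j.\label{eq:w2}
\end{align}

\paragraph{ii. There are no shortcuts.}
By Lemma~\ref{lem:pot}, each row sum and each column sum of $(f_{ij})$ equals $(1+O(\tau))/n$, with a constant depending only on $d$. Fix $i$ and let $U=\{k:w_k>w_i\}$. By \eqref{eq:w1}, all the mass of the cells indexed by $U$ goes to targets indexed by $U$. So does all the mass of $B_i$ that does not go to $y_i$. Therefore
\[
\sum_{j\ne i}f_{ij}\le\sum_{k\in U}\Big(\sum_lf_{lk}-\sum_lf_{kl}\Big)\le C\tau=\frac{Ca}n .
\]
We fix $a$ so that $Ca<1/2$. Then $f_{ii}>0$ for every $i$ when $n$ is large.

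Now \eqref{eq:w2} and \eqref{eq:koch} give $|w_{i+1}-w_i|\le\frac32K^2\varepsilon^2$. This has two consequences. First, $\max_i|w_i-w_1|\le\frac32K^2n^{1-2/\beta}$, which tends to zero. Second, if $f_{ij}>0$, then \eqref{eq:w1} yields
\[
\tfrac12K^{-2}|i-j|^{2/\beta}\varepsilon^2\le\tfrac32K^2|i-j|\,\varepsilon^2,
\]
that is, $|i-j|\le L$.

\paragraph{iii. A fixed fraction of the mass jumps.}
Write $x=(x',x'')\in\R^2\times\R^{d-2}$. By the previous step, uniformly in $i$ and for a.e.\ $x\in B_i$,
\[
\psi_\tau(y_i)=2b\cdot p_i+w_1+o(1),\qquad \phi_\tau(x)=1+|x''|^2-2b\cdot p_i-w_1+o(1).
\]
Here $w_1$ is bounded. Let $\chi_i=\chi(i/n)$, and let $\bar\phi_i$ be the mean of $\phi_\tau$ on $B_i$. Using the marginals of $\gamma_\tau$ and $\int_0^1\chi=0$, we get
\[
\sum_{i,j}f_{ij}(\chi_j-\chi_i)=\frac\tau n\sum_i\chi_i\big(\bar\phi_i-\psi_\tau(y_i)\big)+O(\tau^2)=-4I\tau+o(\tau).
\]
On the other hand, $|\chi_j-\chi_i|\le L\,\mathrm{Lip}(\chi)/n$ whenever $f_{ij}>0$. Hence, for large $n$,
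\[
\sum_{i\ne j}f_{ij}\ge\frac{a|I|}{L\,\mathrm{Lip}(\chi)}.
\]

\paragraph{iv. Position at time $t$.}
The planar projection of $\supp\rho_t^\infty$ lies within $\eta\varepsilon$ of the points $p_k+tb$. By \eqref{eq:X}, a particle going from $B_i$ to $y_j$ has planar position within $\eta\varepsilon+C\tau$ of $p_i+tb+t(p_j-p_i)$.

If $j\ne i$ and $f_{ij}>0$, then $t\varepsilon/K\le t|p_j-p_i|\le tKL\varepsilon=\varepsilon/(2K)$. So $p_i+t(p_j-p_i)$ is at distance at least $t\varepsilon/K$ from every $p_k$. The particle is then at distance at least
\[
\frac{t\varepsilon}K-2\eta\varepsilon-C\tau\ge\frac{t\varepsilon}{2K}
\]
from $\supp\rho_t^\infty$. Since $h_t=1+O(\tau)$, step iii concludes the proof.
\end{proof}

\begin{theorem}[Optimality of the exponent]\label{th:sharp}
Let $d\ge2$. There exist a measure $\rho_0$, equal to Lebesgue measure on a subset of $\Omega$, and an atomic measure $\rho_1$ of the same mass, such that
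\[
\limsup_{\delta\to\infty}\ \delta^\alpha\, e(\delta)=+\infty\qquad\text{for every }\alpha>1 .
\]
The same holds with $\|T_\delta-T\|_{L^1(\mu)}$ in place of $e(\delta)$.
\end{theorem}

\begin{proof}
Choose closed balls $\mathcal B_k\subset\Omega$, of diameters $D_k$, with $\dist(\mathcal B_k,\mathcal B_l)\ge2(D_k+D_l)$ for $k\neq l$. Choose exponents $\beta_k\uparrow2$. Take the pair of Lemma~\ref{lem:chain} for $\beta_k$ and a large $n_k$, and map it into $\mathcal B_k$ by a similarity sending $B_*$ onto $\mathcal B_k$. Multiply both measures by the constant that makes the source density equal to $1$. Let $\rho_0$ and $\rho_1$ be the sums over $k$.

These blocks do not interact when $2\delta\ge D$. Indeed, Lemma~\ref{lem:pot}, applied in $\mathcal B_k$, gives potentials bounded by $3D_k^2$. For $x\in\mathcal B_k$ and $y\in\mathcal B_l$ with $k\neq l$,
\[
3D_k^2+3D_l^2\le c(x,y)\le c_\tau(x,y).
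\]
The glued potentials thus satisfy $\phi\oplus\psi\le c_\tau$ on $(\bigcup_k\mathcal B_k)^2$. Inequality \eqref{eq:cert} then holds a.e.\ for every lift of $(\rho_0,\rho_1)$. It is an equality for the sum of the optimal lifts of the blocks, so this sum is optimal. The unique geodesic $\rho^\delta$ is therefore the sum of the geodesics of the blocks. Letting $\delta\to\infty$ shows that the same is true of $\rho^\infty$.

Let $\delta_k$ and $t_k$ be the scale and the time that the lemma provides for the $k$-th block, after the similarity. Up to positive factors independent of $n_k$, the scale $\delta_k$ equals $n_k^{1/2}$ and the mass of the block equals $n_k^{1-2/\beta_k}$. Take $n_k$ large enough that $\delta_k\ge\max\{k,D\}$. Testing against $\min\{1,\dist(\cdot,\supp\rho^\infty_{t_k})\}$ gives
\[
e(\delta_k)\ge \kappa_k\,n_k^{1-3/\beta_k}=\kappa_k'\,\delta_k^{-(6/\beta_k-2)},
\]
where $\kappa_k,\kappa_k'>0$ do not depend on any $n_l$. Increase $n_k$ so that $\kappa_k'\ge\delta_k^{-1/k}$. Then $e(\delta_k)\ge\delta_k^{-\alpha_k}$ with $\alpha_k=6/\beta_k-2+1/k$, and $\alpha_k\to1$. This proves the first claim. The second follows from \eqref{eq:eE}.
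\end{proof}

\section*{Conclusion}

At large scales, $\WF_\delta$ perturbs quadratic transport in two ways. A quartic correction of the cost selects among the optimal plans, and the relaxation of the marginals selects the Kantorovich potentials of least norm. The potentials always converge. The geodesics need not, so the passage to subsequences in \cite{CSPV} is unavoidable exactly when $d\ge2$.

For bounded densities, the optimal exponent of convergence is $2$ under an $L^1$ Poincar\'e inequality and, when $d\geq2$, it is $1$ in general. The rate $\delta^{-2}$ is optimal up to a constant. Theorems~\ref{th:FR} and~\ref{th:sharp} identify the optimal exponents but leave possible sub-polynomial corrections undetermined. Rates for unbounded densities as $\delta\to\infty$ in dimension $d\ge2$ are not treated here.

\end{document}
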